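\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Rank two Artin-Schelter regular algebras through a common Ore extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

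\begin{abstract}
Two linear derivations $\Delta$ and $\Gamma$ of a polynomial algebra $A$ with $[\Delta,\Gamma]=\Delta$ define a deformation $R=(A,\ast)$ of the Poisson structure $\Delta\wedge\Gamma$.
Beck and Lecoutre proved that $R$ is Artin-Schelter regular and, for $\Delta\neq0$ and generic $\Gamma$, that $R$ is Calabi-Yau exactly when $\tr\Gamma=1$, which is also the condition for $\Delta\wedge\Gamma$ to be unimodular.
We give a short proof of these results which needs no genericity.
It rests on the fact that the enveloping algebra $A[\theta;\Gamma]$ is an Ore extension of $R$ as well as of $A$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Artin-Schelter regular algebras \cite{AS} play the role of coordinate rings for noncommutative projective spaces, and deforming a polynomial algebra is a natural way to produce them.
One of the Calabi-Yau algebras in Pym's classification of deformations of $\mathbb{P}^3$ \cite{Pym} comes from a formula of Coll, Gerstenhaber and Giaquinto \cite{CGG}, whose input is a pair of derivations with $[\Delta,\Gamma]=\Delta$.
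Lecoutre and Sierra \cite{LS} studied this construction in all dimensions when $\Delta$ is a single Jordan block, and Beck and Lecoutre \cite{BL} allowed any linear pair.
The main theorem of \cite{BL} has two parts.
First, the resulting algebra $R$ is always Artin-Schelter regular.
Second, if $\Gamma$ is \emph{generic}, meaning that its eigenvalues on linear forms are distinct and nonzero, then the Nakayama automorphism of $R$ is an explicit power of $\id+\Delta$.
For $\Delta\neq0$, it follows that $R$ is Calabi-Yau if and only if $\tr\Gamma=1$, if and only if $\Delta\wedge\Gamma$ is unimodular.

In \cite{BL}, regularity is obtained by extending scalars, triangularizing $\Gamma$ and arguing by induction along a normal sequence.
The Nakayama automorphism takes more work: a filtration and a theorem of Wu and Zhu \cite{WZ} give its first order term, a classification of the normal elements of $R$ shows that it commutes with $\Delta$, and an induction along the Jordan blocks finishes the computation.
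Another possible route is the general theory of cocycle twists of Huang, Nguyen, Ure, Vashaw, Veerapen and Wang \cite{HNUVVW}, which treats regularity and Nakayama automorphisms through comodule categories and Frobenius algebras.

The purpose of this article is to derive both parts, for every linear pair, from a single isomorphism
\[
R\big[\theta;(\id+\Delta)^{-1},\Gamma\big]\;\cong\;A[\theta;\Gamma].
\]
Call this algebra $U$.
The trivial modules of $A$ and $R$ induce the same $U$-module, so regularity passes from $A$ to $R$ by adjunction.
Moreover $U$ is the enveloping algebra of a Lie algebra, and its Nakayama automorphism is the shift $\theta\mapsto\theta+\tr\Gamma$, which acts on $R$ as $(\id+\Delta)^{\tr\Gamma}$.
Going down from $U$ to $R$ contributes a factor $(\id+\Delta)^{-1}$.
The Nakayama automorphism of $R$ is therefore $(\id+\Delta)^{\tr\Gamma-1}$ (see Remark~\ref{rem-sign} for the sign of the exponent).

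The ingredients have the following origins.
The isomorphism is a version, for the twist of \cite{CGG} and with only $\Gamma$ adjoined, of the invariance of smash products under twisting, due to Majid \cite{Maj} and to Bulacu, Panaite and Van Oystaeyen \cite{BPV}.
The Nakayama automorphism of an enveloping algebra was found by Yekutieli \cite{Ye}, see also \cite{BZ}.
Its behaviour under Ore extensions was described by Liu, Wang and Wu \cite{LWW}.
We have not seen these facts combined for the algebras $R$, and we prove the parts of them that we need.
Beyond textbook algebra, we quote only the fact that regular algebras are skew Calabi-Yau \cite[Lemma~1.2]{RRZ}, which is also used in \cite{BL}.

There are three sections.
Section~\ref{sec-ore} establishes the isomorphism.
Regularity is proved in Section~\ref{sec-AS} (Theorem~\ref{thm-AS}).
In Section~\ref{sec-CY} we compute the Nakayama automorphism (Theorem~\ref{thm-nak}) and deduce the Calabi-Yau criterion (Corollary~\ref{cor-CY}).
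An appendix checks the sign on the Jordan plane.
Throughout, $\kk$ is a field of characteristic zero.

\section{The deformation formula and an Ore extension}\label{sec-ore}

\subsection{Solvable pairs}

Let $A$ be a commutative $\kk$-algebra.
As in \cite{BL}, a \emph{solvable pair} on $A$ consists of two derivations $\Delta,\Gamma$ such that $\Delta\Gamma-\Gamma\Delta=\Delta$ and $\Delta$ is locally nilpotent.
It defines a Poisson bracket and a product
\[
\{f,g\}=\Delta(f)\Gamma(g)-\Delta(g)\Gamma(f),
\qquad
f\ast g=\sum_{i\geqslant0}\Delta^i(f)\binom{\Gamma}{i}(g),
\]
where $\binom{z}{i}=z(z-1)\cdots(z-i+1)/i!$.
We write $R=(A,\ast)$, and for $a\in\kk$ we put
\[
\phi_a=(\id+\Delta)^a=\sum_{k\geqslant0}\binom{a}{k}\Delta^k .
\]
The Vandermonde identity $\binom{z+a}{i}=\sum_{j+k=i}\binom{z}{j}\binom{a}{k}$ gives $\phi_a\phi_b=\phi_{a+b}$ and
\begin{equation}\label{eq-shift}
\sum_{i\geqslant0}\Delta^i(f)\binom{\Gamma+a}{i}(g)=\phi_a(f)\ast g .
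\end{equation}

\begin{lemma}\label{lem-phi}
For all $m\in\N$ and $f,g\in A$ we have
\[
\phi_m(f\ast g)=\phi_m(f)\ast\phi_m(g)
\qquad\text{and}\qquad
(\Gamma+m)\phi_m=m\phi_{m-1}+\phi_m\Gamma .
\]
\end{lemma}

\begin{proof}
From $\Delta\Gamma=(\Gamma+1)\Delta$ we get $\Delta\binom{\Gamma}{i}=\binom{\Gamma+1}{i}\Delta$.
The Leibniz rule and \eqref{eq-shift} then give
\[
\Delta(f\ast g)=\Delta(f)\ast g+\phi_1(f)\ast\Delta(g).
\]
Adding $f\ast g$ proves the first relation for $m=1$, hence for all $m$.
Next, $\Delta^k\Gamma-\Gamma\Delta^k=k\Delta^k$ by induction on $k$.
Thus $\phi_m\Gamma-\Gamma\phi_m=m\Delta\phi_{m-1}=m(\phi_m-\phi_{m-1})$, which is the second relation.
\end{proof}

\subsection{An Ore extension common to $A$ and $R$}

Recall that an Ore extension $B[\theta;\sigma,\partial]$ is a free left $B$-module on the powers of $\theta$, with $\theta b=\sigma(b)\theta+\partial(b)$ for $b\in B$.
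If $\sigma$ is an automorphism, these powers are also a basis on the right.
Let
\[
U=A[\theta;\Gamma],\qquad\text{so that}\quad\theta f=f\theta+\Gamma(f)\quad\text{for } f\in A.
\]
For $a\in\kk$, let $\nu_a$ be the automorphism of $U$ which fixes $A$ pointwise and sends $\theta$ to $\theta+a$.
For $f\in A$ define
\[
\wh f=\sum_{i\geqslant0}\Delta^i(f)\binom{\theta}{i}\in U .
\]

\begin{proposition}\label{prop-ore}
The map $f\mapsto\wh f$ is injective, and for $f,g\in A$ and $a\in\kk$ we have
\begin{equation}\label{eq-three}
\wh f\;\wh g=\wh{f\ast g},
\qquad
\theta\,\wh f=\wh{\phi_{-1}(f)}\,\theta+\wh{\Gamma(f)},
\qquad
\nu_a(\wh f\,)=\wh{\phi_a(f)} .
\end{equation}
This map identifies $R$ with a subalgebra of $U$.
Each $\phi_a$ is an automorphism of $R$, namely the restriction of $\nu_a$, and
\[
U=R[\theta;\phi_{-1},\Gamma].
\]
\end{proposition}

\begin{proof}
For $u=\sum_j u_j\theta^j$ with $u_j\in A$, and $m\in\kk$, put $u[m]=\sum_j m^ju_j\in A$.
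Since $\kk$ has characteristic zero, $u$ is determined by the values $u[m]$ for $m\in\N$.
The definitions give
\[
(fu)[m]=f\,u[m],\qquad
(\theta u)[m]=(\Gamma+m)(u[m]),\qquad
(u\theta)[m]=m\,u[m],\qquad
\wh f\,[m]=\phi_m(f).
\]
In particular $\wh f\,[0]=f$, which proves injectivity.
By \eqref{eq-shift} and Lemma~\ref{lem-phi}, for $m\in\N$ we have
\begin{align*}
(\wh f\;\wh g\,)[m]&=\sum_i\Delta^i(f)\binom{\Gamma+m}{i}(\phi_m(g))=\phi_m(f)\ast\phi_m(g)=\phi_m(f\ast g),\\
(\theta\,\wh f\,)[m]&=(\Gamma+m)\phi_m(f)=m\,\phi_m(\phi_{-1}(f))+\phi_m(\Gamma(f)),\\
\nu_a(\wh f\,)[m]&=\wh f\,[m+a]=\phi_m(\phi_a(f)).
\end{align*}
These are the relations \eqref{eq-three}.
As $\wh1=1$, the first one embeds $R$ in $U$, and shows along the way that $\ast$ is associative.
The third one shows that $\nu_a$ restricts to the bijection $\phi_a$ of $R$.

In view of the second relation, it only remains to see that the powers of $\theta$ form a left $R$-basis of $U$.
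On the vector space $U=A\otimes\kk[\theta]$, the map $\sum_jf_j\theta^j\mapsto\sum_j\wh{f_j}\,\theta^j$ is the operator $\id+\sum_{i\geqslant1}\Delta^i\otimes\binom{\theta}{i}$.
It is the identity plus a locally nilpotent operator, so it is bijective.
\end{proof}

From now on $A$ and $R$ are regarded as two subalgebras of $U$.
Over each of them, the powers of $\theta$ are both a left basis and a right basis of $U$.

\section{The Artin-Schelter regular property}\label{sec-AS}

In the rest of the article $A=\kk[X_0,\dots,X_n]$, and the solvable pair is \emph{linear}: both derivations preserve the space $V=A_1$ of linear forms.
We set
\[
d=n+1,\qquad\tau=\tr(\Gamma|_V).
\]
We grade $U$ by giving $V$ degree $1$ and $\theta$ degree $0$.
The maps $f\mapsto\wh f$, $\phi_a$ and $\nu_a$ preserve degrees.
Hence $R$ is a connected graded subalgebra of $U$, with Hilbert series $(1-t)^{-d}$.
A subscript $+$ denotes the part of positive degree, so that $U/U_+=\kk[\theta]$.

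\begin{definition}
A connected graded algebra $B$ is \emph{Artin-Schelter regular} of dimension $d$ if it has global dimension $d$ and finite Gelfand-Kirillov dimension, and if on either side $\Ext^i_B(\kk,B)$ is zero for $i\neq d$ and one dimensional for $i=d$.
\end{definition}

\begin{theorem}\label{thm-AS}
For every linear solvable pair, $R$ is Artin-Schelter regular of dimension $n+1$.
\end{theorem}

\begin{proof}
We work with graded right modules; the proof for left modules is symmetric.
Let $B$ be $A$ or $R$.
Since $U_k=\bigoplus_jB_k\theta^j$ for all $k$, we have $\kk\otimes_BU=U/B_+U=U/U_+$ in both cases.
As $U$ is a free left $B$-module, adjunction gives isomorphisms of graded vector spaces
\[
\Ext^i_R(\kk,N)\cong\Ext^i_U(U/U_+,N)\cong\Ext^i_A(\kk,N)
\]
for every graded right $U$-module $N$.

Take $N=\kk=U/(U_++\theta U)$.
By the Koszul resolution over $A$ we get $\Ext^i_R(\kk,\kk)\cong\Lambda^iV^*$, so the $i$-th term of the minimal free resolution of $\kk$ over $R$ is $R(-i)^{\binom di}$.
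Therefore $R$ is generated in degree one and has global dimension $d$.
Its Hilbert series shows that its Gelfand-Kirillov dimension is $d$.

Now take $N=U/\theta U$.
Since $U=B\oplus\theta U$, this module is free of rank one over both $A$ and $R$.
Thus $\Ext^i_R(\kk,R)\cong\Ext^i_A(\kk,A)$, which is zero for $i\neq d$ and one dimensional for $i=d$.
\end{proof}

\section{Calabi-Yau property and unimodularity}\label{sec-CY}

\subsection{The Nakayama automorphism}

Let $B$ be an algebra and $B^e=B\otimes B^{\rm op}$.
For a $B$-bimodule $N$ we write
\[
E^i_B(N)=\Ext^i_{B^e}(N,B\otimes B).
\]
This group is computed with the outer bimodule structure of $B\otimes B$, and it is itself a bimodule through the inner structure $x\cdot(u\otimes v)\cdot y=uy\otimes xv$.
For automorphisms $\alpha,\beta$ of $B$, the bimodule ${}^\alpha N^\beta$ is $N$ with the action $x\cdot z\cdot y=\alpha(x)z\beta(y)$.

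\begin{definition}\label{def-CY}
The algebra $B$ is \emph{skew Calabi-Yau} of dimension $d$, with \emph{Nakayama automorphism} $\mu$, if $B$ has a finite resolution by finitely generated projective bimodules, $E^i_B(B)=0$ for $i\neq d$, and $E^d_B(B)\cong{}^1B^\mu$.
It is \emph{Calabi-Yau} if moreover $\mu$ is inner.
\end{definition}

By \cite[Lemma~1.2]{RRZ}, a connected graded Artin-Schelter regular algebra of dimension $d$ is skew Calabi-Yau of dimension $d$, with a graded Nakayama automorphism.
This applies to $R$.
To identify the automorphism, we look at the bimodule $E^{d+1}_U(U)$ first from the side of $A$, then from the side of $R$.
The first lemma is a special case of the result of \cite{Ye}.

\begin{lemma}\label{lem-lie}
There is a bimodule isomorphism $E^{d+1}_U(U)\cong{}^1U^{\nu_\tau}$.
\end{lemma}

\begin{proof}
The algebra $U=A[\theta;\Gamma]$ is the enveloping algebra of the Lie algebra $\g=V\oplus\kk\theta$, where $[V,V]=0$ and $[\theta,v]=\Gamma(v)$.
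We have $\tr(\ad v)=0$ for $v\in V$ and $\tr(\ad\theta)=\tau$.
Thus $\nu_\tau(x)=x+\tr(\ad x)$ for all $x\in\g$.

For any $U$-bimodule $M$, we have $\Ext^i_{U^e}(U,M)=H^i(\g,M)$, where $x\in\g$ acts by $z\mapsto xz-zx$ \cite[Chapter~XIII]{CE}.
Since $\dim\g=d+1$, the last differential of the Chevalley-Eilenberg complex shows that $H^{d+1}(\g,M)$ is the quotient of $M$ by the span of the elements
\[
xz-zx-\tr(\ad x)z=xz-z\nu_\tau(x),\qquad x\in\g,\ z\in M.
\]
For $M=U\otimes U$ the relations are $xu\otimes v=u\otimes v\nu_\tau(x)$.
Hence $u\otimes v\mapsto v\nu_\tau(u)$ identifies the quotient with $U$, the inverse being $v\mapsto1\otimes v$.
This map sends $uy\otimes xv$ to $x\,v\nu_\tau(u)\,\nu_\tau(y)$, so it turns the inner structure into that of ${}^1U^{\nu_\tau}$.
\end{proof}

The second lemma is a weak form of \cite[Theorem~0.2]{LWW}, and starts from the exact sequence used there.
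In this form the proof only needs one connecting map to be onto.

\begin{lemma}\label{lem-gen}
Let $B$ be skew Calabi-Yau of dimension $d$ with Nakayama automorphism $\mu$, and let $S=B[\theta;\sigma,\partial]$ with $\sigma$ an automorphism.
Then the $S$-bimodule $E^{d+1}_S(S)$ is generated by an element $e$ such that
\begin{equation}\label{eq-e}
e\cdot b=\sigma^{-1}\mu(b)\cdot e\qquad\text{for all }b\in B.
\end{equation}
\end{lemma}

\begin{proof}
For a $B$-bimodule $N$, put $I(N)=S\otimes_BN\otimes_BS$.
The functor $I$ is exact because $S$ is free over $B$ on both sides.
The element $c=\theta\otimes1-1\otimes\theta$ of $I(B)=S\otimes_BS$ satisfies
\[
cb=\theta b\otimes1-1\otimes\theta b=\sigma(b)c\qquad(b\in B).
\]
Hence $1\otimes1\otimes1\mapsto c$ defines a bimodule map $I({}^1B^\sigma)\to I(B)$.
Together with the multiplication of $S$, it gives a sequence
\begin{equation}\label{eq-ses}
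0\longrightarrow I({}^1B^\sigma)\longrightarrow I(B)\longrightarrow S\longrightarrow0 .
\end{equation}
This sequence is exact.
Indeed, the left $S$-basis $(1\otimes1\otimes\theta^j)_{j\geqslant0}$ of the first term is sent to the elements $\theta\otimes\theta^j-1\otimes\theta^{j+1}$.
These are killed by the multiplication, and together with $1\otimes1$ they form a left $S$-basis of $I(B)$.

Let $P$ be a finite resolution of $B$ by finitely generated projective bimodules.
Then ${}^1P^\sigma$ is such a resolution of ${}^1B^\sigma$.
The map $h\mapsto h'=(\id\otimes\sigma^{-1})\circ h$ is an isomorphism of complexes
\[
\Hom_{B^e}(P,B\otimes B)\longrightarrow\Hom_{B^e}({}^1P^\sigma,B\otimes B),
\qquad\text{and}\qquad
(x\cdot h\cdot y)'=\sigma^{-1}(x)\cdot h'\cdot y .
\]
The generator $1$ of $E^d_B(B)\cong{}^1B^\mu$ satisfies $1\cdot b=\mu(b)\cdot1$.
Its image is thus a generator of $E^d_B({}^1B^\sigma)$ satisfying \eqref{eq-e}.

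For a finitely generated projective bimodule $Q$, the natural map
\[
I\big(\Hom_{B^e}(Q,B\otimes B)\big)\longrightarrow\Hom_{S^e}(I(Q),S\otimes S)
\]
is bijective, as one sees on $Q=B^e$.
Applying this to $P$ and ${}^1P^\sigma$, we obtain $E^i_S(I(N))\cong I(E^i_B(N))$ for $N=B$ and $N={}^1B^\sigma$.
The long exact sequence of \eqref{eq-ses} therefore contains the exact sequence of $S$-bimodules
\[
I\big(E^d_B({}^1B^\sigma)\big)\longrightarrow E^{d+1}_S(S)\longrightarrow I\big(E^{d+1}_B(B)\big)=0 .
\]
We take for $e$ the image of the generator found above.
\end{proof}

\begin{theorem}\label{thm-nak}
For every linear solvable pair, $R$ is skew Calabi-Yau of dimension $n+1$, with Nakayama automorphism $\phi_{\tau-1}$.
In other words
\[
\Ext^{n+1}_{R^e}(R,R^e)\;\cong\;{}^1R^{\phi_{\tau-1}}\;\cong\;{}^{\phi_{1-\tau}}R^1 .
\]
\end{theorem}

\begin{proof}
Let $\mu$ be the graded Nakayama automorphism of $R$.
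Apply Lemma~\ref{lem-gen} to $U=R[\theta;\phi_{-1},\Gamma]$, and let $u\in U$ correspond to $e$ under the isomorphism of Lemma~\ref{lem-lie}.
Since $\nu_\tau$ restricts to $\phi_\tau$ on $R$, we have
\[
UuU=U\qquad\text{and}\qquad u\,\phi_\tau(r)=\phi_1(\mu(r))\,u\quad\text{in $U$, for all }r\in R.
\]
By the first equality, the degree zero component of $u$ generates the unit ideal of $U/U_+=\kk[\theta]$, so it is a nonzero scalar.
In the second equality, take $r$ homogeneous of degree $k$ and compare the components of degree $k$.
We get $\phi_\tau(r)=\phi_1(\mu(r))$, that is, $\mu=\phi_{\tau-1}$.
Finally, $\mu^{-1}$ is a bimodule isomorphism from ${}^1R^\mu$ to ${}^{\mu^{-1}}R^1$.
\end{proof}

\begin{remark}\label{rem-sign}
In the generic case, \cite[Section~8.2]{BL} gives the Nakayama automorphism as $\phi_{1-\tau}$.
This is the automorphism obtained when the twist is written on the left.
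With the twist on the right, as in Definition~\ref{def-CY} and in the definition printed in \cite{BL}, it is the inverse $\phi_{\tau-1}$.
Appendix~\ref{app} confirms this directly.
The Calabi-Yau criterion is not affected.
\end{remark}

\subsection{Unimodularity and the Calabi-Yau criterion}

The Poisson algebra $(A,\Delta\wedge\Gamma)$ is \emph{unimodular} if its modular derivation $f\mapsto\sum_k\partial_{X_k}\{X_k,f\}$ vanishes.

\begin{corollary}\label{cor-CY}
For a linear solvable pair, the following are equivalent:
\begin{enumerate}
\item the algebra $R$ is Calabi-Yau;
\item the Poisson algebra $(A,\Delta\wedge\Gamma)$ is unimodular;
\item $(\tau-1)\Delta=0$.
\end{enumerate}
In particular, when $\Delta\neq0$, they hold if and only if $\tr(\Gamma|_V)=1$.
\end{corollary}

\begin{proof}
The connected graded algebra $R$ is contained in the domain $U$, so its units are scalars.
Hence (1) means that $\phi_{\tau-1}=\id$.
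This is clear if $\Delta=0$ or $\tau=1$.
Otherwise, choose $f$ with $\Delta(f)\neq0$ and $\Delta^2(f)=0$; then $\phi_{\tau-1}(f)=f+(\tau-1)\Delta(f)\neq f$.
So (1) is equivalent to (3).

Since $\Delta|_V$ is nilpotent, it has trace zero.
Differentiating $\{X_k,f\}=\Delta(X_k)\Gamma(f)-\Gamma(X_k)\Delta(f)$ gives
\[
\sum_k\partial_{X_k}\{X_k,f\}
=\tr(\Delta|_V)\,\Gamma(f)+\Delta\Gamma(f)-\tau\Delta(f)-\Gamma\Delta(f)
=(1-\tau)\Delta(f),
\]
in agreement with \cite[Section~8.1]{BL}.
So (2) is equivalent to (3).
\end{proof}

\begin{example}
The algebra $R(n,a)$ of \cite{LS} corresponds to $\Delta(X_i)=X_{i-1}$, with $X_{-1}=0$, and $\Gamma(X_i)=(a+i)X_i$.
Here $\tau=(n+1)a+\binom{n+1}{2}$.
For $n\geqslant1$ we recover \cite[Corollary~4.17]{LS}: the algebra is Calabi-Yau exactly when $a=-\frac{(n+2)(n-1)}{2(n+1)}$.
\end{example}

\begin{example}
Take $n=2$, $\Delta=X_0\partial_{X_1}$ and $\Gamma=X_1\partial_{X_1}+X_0\partial_{X_2}$.
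This $\Gamma$ is neither invertible nor diagonalizable on $V$, so it is not generic.
Its trace is $1$, hence $R$ is Calabi-Yau.
Here $X_0$ is central and $X_1\ast X_2-X_2\ast X_1=X_0\ast X_0$: the algebra $R$ is the homogenized Weyl algebra.
\end{example}

\appendix
\section{The sign on the Jordan plane}\label{app}

This computation is independent of the proofs above.
Let $A=\kk[x,y]$, $\Delta=x\partial_y$ and $\Gamma=ax\partial_x+(a+1)y\partial_y$, so that $\tau-1=2a$.
Then $R=\kk\langle x,y\rangle/(yx-xy-ax^2)$.
By the Koszul bimodule resolution, $\Ext^2_{R^e}(R,M)$ is the quotient of $M$ by the elements
\[
zx-xz\qquad\text{and}\qquad yz-zy-a(xz+zx),\qquad z\in M.
\]
For $M=R\otimes R$, the class $e$ of $1\otimes1$ is a generator for the inner structure, and these relations give
\[
e\cdot x=x\cdot e,\qquad e\cdot y=(y+2ax)\cdot e .
\]
With the convention of Definition~\ref{def-CY}, the Nakayama automorphism fixes $x$ and sends $y$ to $y+2ax$.
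It is $\phi_{2a}=\phi_{\tau-1}$.

\end{document}
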